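\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Lk}{\operatorname{Lk}}

\title{Strong Property (T) and the growth of fineness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\textsc{Abstract.} Let a group with Lafforgue's strong Property $(T)$ act on a fine hyperbolic graph. We prove that the orbits are bounded as soon as the number of short circuits through an edge of a geodesic $[x_0,gx_0]$ is subexponential in the word length of $g$. Lajoinie-Dodel had proved this when the number of short circuits through an edge is uniformly bounded.

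The new hypothesis is optimal: we construct a group with strong Property $(T)$ and a non-elementary action for which this number is at most exponential. The same group acts freely and non-elementarily on a locally finite hyperbolic graph.
\end{minipage}
\end{center}

\section{Introduction}

A group with Kazhdan's Property $(T)$ fixes a point whenever it acts on a Hilbert space by affine isometries. The \emph{strong Property $(T)$} of Lafforgue \cite{Laf} gives fixed points for many more affine actions, namely those whose linear part grows at a small exponential rate. It holds for $SL_3(\mathbb R)$ \cite{Laf}, for higher rank lattices \cite{dlS} and for cocompact lattices of $\tilde A_2$-buildings \cite{LSW}.

Unlike Property $(T)$, it is in conflict with negative curvature. Lafforgue showed that a group with strong Property $(T)$ has bounded orbits on every hyperbolic graph of bounded degree \cite[Theorem 1.4]{Laf}. Lajoinie-Dodel extended this to a class of graphs which contains the coned-off graphs of relatively hyperbolic groups. Following Bowditch \cite{Bow}, a graph is \emph{fine} if, for each $L$, every edge lies on finitely many circuits (simple loops) of length at most $L$. It is \emph{uniformly fine} if this number is bounded independently of the edge.

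\begin{theo}\label{th:LD}\cite[Theorem 1.3]{LD}
A locally compact group with strong Property $(T)$ has bounded orbits in every action on a uniformly fine hyperbolic graph.
\end{theo}

The word ``uniformly'' cannot simply be erased. Every infinite finitely generated group acts with unbounded orbits on its combinatorial horoball \cite{GM}, which is hyperbolic and locally finite, hence fine. That action is parabolic, however, and Lajoinie-Dodel conjectured that all actions of countable groups with strong Property $(T)$ on hyperbolic spaces are elementary \cite[Conjecture 1.2]{LD}.\\

In this article we determine how much uniformity is needed. Actions on graphs are by automorphisms and have open vertex stabilizers. A group with strong Property $(T)$ has Property $(T)$, so it is compactly generated.

\begin{definition}\label{def:sub}
Let $G$ be a compactly generated locally compact group with word length $|\cdot|$, acting on a fine graph $X$ with a base vertex $x_0$. Let $F_L(n)$ be the largest number of circuits of length at most $L$ through one edge, among the edges of the geodesics from $x_0$ to $gx_0$ with $|g|\le n$. The action is \emph{subexponentially fine} if $F_L(n)\le e^{o(n)}$ for every $L$.
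\end{definition}

For a uniformly fine graph each function $F_L$ is bounded. Our main result is the following.

\begin{theo}\label{th:main}
Let $G$ be a locally compact group with strong Property $(T)$. Every subexponentially fine action of $G$ on a hyperbolic graph has bounded orbits.
\end{theo}

For locally finite graphs, this replaces the bounded degree in Lafforgue's theorem by an almost doubly exponential bound.

\begin{corollary}\label{cor:degree}
Let $G$ be a locally compact group with strong Property $(T)$ acting on a locally finite hyperbolic graph. If the vertices at distance at most $m$ from some orbit have degree at most $\exp(\exp(o(m)))$, then the orbits are bounded.
\end{corollary}

Theorem \ref{th:main} is deduced from the construction of an affine action.

\begin{theo}\label{th:rep}
Let $G$ be a compactly generated locally compact group with a subexponentially fine action on a hyperbolic graph. If the orbits are unbounded, then $G$ has a continuous affine action on a Hilbert space which has no fixed point and whose linear part $\pi$ satisfies $\|\pi(g)\|\le e^{o(|g|)}$.
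\end{theo}

The hypotheses of Theorem \ref{th:main} and Corollary \ref{cor:degree} are optimal, even if one only wishes to exclude non-elementary actions. Here an action is \emph{non-elementary} if there are two loxodromic elements with no common fixed point at infinity.

\begin{theo}\label{th:example}
There is a finitely generated group $G$ with strong Property $(T)$ which admits:
\begin{enumerate}
\item a non-elementary action on a fine hyperbolic graph with $F_L(n)\le e^{O(n)}$ for every $L$;
\item a non-elementary action, free on the vertices, on a locally finite hyperbolic graph in which the vertices at distance $m$ from an orbit have degree at most $\exp(O(2^m))$.
\end{enumerate}
\end{theo}

Thus the conjecture above fails already for proper actions on locally finite graphs. We do not know whether a finitely presented group can have these properties.

The growth obtained in Theorem \ref{th:rep} is optimal as well.

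\begin{theo}\label{th:psi}
Let $\psi:\mathbb N\to[1,\infty)$ be non-decreasing with $\psi(n)=e^{o(n)}$. There is a finitely generated group which has a non-elementary subexponentially fine action on a hyperbolic graph, and for which every affine action on a Hilbert space with $\|\pi(g)\|=O(\psi(|g|))$ has a fixed point.
\end{theo}

An unbounded action on a uniformly fine hyperbolic graph gives an affine action of polynomial growth without fixed point (\cite{LD}, see also the end of Section \ref{sec:proof}). Taking $\psi(n)=e^{\sqrt n}$, we get a group which fails strong Property $(T)$ by Theorem \ref{th:main}, although its orbits are bounded on every uniformly fine hyperbolic graph. For hyperbolic groups, a conjecture of Shalom has motivated work on lowering the growth to a constant, see \cite{Nis,GZ}. Theorem \ref{th:psi} shows that nothing of this kind is possible in our setting.\\

From \cite{Laf} we take the general scheme: one norm for each base point, an invariant linear form, and finiteness of the number of cone types, which goes back to Cannon \cite{Can}. From \cite{LD} we take the idea of removing finitely many directions at a vertex of large angle. Flows towards a vertex were used in \cite{Min,AL,CD}, and Gartland and Zheng \cite{GZ} build representations on $\ell^p$ from the Green operator of such a flow. What is new here is a pair of weight systems which make up for the absence of uniform bounds.

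The closest predecessor of our examples is due to Minasyan and Osin \cite{MO}, who obtain acylindrically hyperbolic groups with strong fixed point properties as common quotients of hyperbolic groups. Our groups are explicit common quotients of a sequence of hyperbolic groups of Caprace, Conder, Kaluba and Witzel \cite[Theorem 1.3]{CCKW}, which are finite extensions of Kac--Moody--Steinberg groups \cite{EJ}. We use relators in the style of Rips \cite{Rips}, and a variant of Oppenheim's averaged projections \cite{Opp}.\\

\textbf{Structure of the article.} Section \ref{sec:T} recalls strong Property $(T)$. Section \ref{sec:fine} contains the geometry of fine graphs that we need. In Section \ref{sec:proof} we prove Theorems \ref{th:main} and \ref{th:rep} and Corollary \ref{cor:degree}. In Section \ref{sec:examples} we prove Theorems \ref{th:example} and \ref{th:psi}.

\section{Strong Property $(T)$ and fixed points}\label{sec:T}

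Let $G$ be a locally compact group. A \emph{length function} is a continuous, symmetric and subadditive function $l:G\to\mathbb R_+$. Let $\mathcal E_l$ be the class of strongly continuous representations on Hilbert spaces with $\|\pi(g)\|\le e^{l(g)}$ for all $g$. Let $\mathcal C_l(G)$ be the completion of $C_c(G)$ for the norm $\sup_{\pi\in\mathcal E_l}\|\pi(f)\|$. It is an involutive Banach algebra.

\begin{definition}\cite{Laf}
The group $G$ has \emph{strong Property $(T)$} if every length function $l$ admits an $s>0$ with the following property. For each $C\ge0$, the algebra $\mathcal C_{sl+C}(G)$ contains a real self-adjoint idempotent $p$ such that $\pi(p)$ is a projection onto the invariant vectors for all $\pi\in\mathcal E_{sl+C}$.
\end{definition}

The following consequence is due to Lafforgue.

\begin{proposition}\label{prop:fixed}
Let $G$ have strong Property $(T)$ and let $\pi$ be a strongly continuous representation on a Hilbert space with $\|\pi(g)\|\le e^{o(|g|)}$. If $\chi$ is a non-zero invariant continuous linear form, there is an invariant vector $\xi$ with $\chi(\xi)=1$.
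\end{proposition}

\begin{proof}
There is a length function $l$ at bounded distance from the word length: convolve $|\cdot|$ with a bump function, symmetrize, and add a constant. So $\pi\in\mathcal E_{sl+C}$ for some $C$. Write $p=\lim f_n$ with $f_n\in C_c(G)$. The trivial representation shows that $\int f_n\to1$, hence $\chi\circ\pi(p)=\chi$. Apply $\pi(p)$ to any vector on which $\chi$ equals $1$.
\end{proof}

\section{Fine graphs and geodesic triangles}\label{sec:fine}

In this section and the next, $X$ is a connected simplicial graph which is fine and has $\delta$-thin triangles, for an integer $\delta\ge1$. We write $V$ for its vertex set and $d$ for its metric. A path is often identified with its set of edges.

\subsection{Circuits and cones}

For distinct edges $e,e'$, let $\rho(e,e')$ be the least length of a circuit containing both, or $\infty$ if there is none. Set $\rho(e,e)=0$. The union of two circuits with a common edge is $2$-connected, and any two edges of a $2$-connected graph lie on a circuit. Hence $\rho$ satisfies the triangle inequality.

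For a set of edges $T$, let $V(T)$ be the set of their endpoints and let $T^r$ be the set of edges at $\rho$-distance at most $r$ from $T$. The set $C(e,r)=\{e\}^r$ is called a \emph{cone}. Cones are finite, and for $r\ge2$ the set $V(C(e,r))$ has diameter at most $r$ for $d$.

\begin{proposition}\label{prop:CD}\cite[Propositions 1.2 and 1.10]{CD}
There is an integer $\kappa\ge2$, depending only on $\delta$, such that:
\begin{enumerate}
\item in a geodesic triangle, possibly degenerate, each edge of a side is at $\rho$-distance at most $\kappa$ from an edge of one of the other two sides;
\item if geodesics from $p$ to $a$ and from $p$ to $b$ have first edges at $\rho$-distance more than $\kappa$, then every geodesic from $a$ to $b$ passes through $p$.
\end{enumerate}
\end{proposition}

In \cite{CD} this is expressed with angles. Two distinct edges making an angle $\theta$ are at $\rho$-distance $\theta+2$, so $\kappa=50\delta(50\delta+2)$ is suitable.

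By induction on $k\ge1$, a geodesic lies in $T^{k\kappa}$ whenever $T$ is a concatenation of $k$ geodesics with the same two endpoints. For an integer $r\ge0$ we put
$$r^+=r+(2r+2)\kappa .$$

\begin{lem}\label{lem:convex}
Let $T$ be a path made of at most two geodesics. A geodesic with both endpoints in $V(T^r)$ is contained in $T^{r^+}$.
\end{lem}

\begin{proof}
Each endpoint is joined to $V(T)$ by at most $r$ edges of $T^r$. So the endpoints are joined, inside $T^r$, by a concatenation of at most $2r+2$ geodesics.
\end{proof}

\subsection{Large cones along a geodesic}

Suppose now that $G$ has a subexponentially fine action on $X$. Let $\Phi_r(n)$ be the maximum of $|C(e,r)|$ over the edges $e$ of the geodesics from $x_0$ to $gx_0$ with $|g|\le n$, or $1$ if there are no such edges. Then $\Phi_r(n)\le1+rF_r(n)\le e^{o(n)}$. The next lemma says that even the product of the sizes of all the large cones along a geodesic is small.

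\begin{lem}\label{lem:sum}
For all $r$ and $\varepsilon>0$ there is $M$ such that, for all $g,g'\in G$ and every geodesic $\gamma$ from $gx_0$ to $g'x_0$,
$$\sum_{e\in\gamma,\ |C(e,r)|>M}\log\big(8|C(e,r)|\big)\le\varepsilon|g^{-1}g'| .$$
\end{lem}

\begin{proof}
We may assume $g=1$. Write $g'$ as a product of $n=|g'|$ generators, and let $x_i$ be the image of $x_0$ under the product of the first $i$. The function
$$u(v)=\tfrac12\big(d(x_0,v)+d(x_0,x_n)-d(v,x_n)\big)$$
is $1$-Lipschitz and takes the values $j-1$ and $j$ at the ends of the $j$-th edge $e_j$ of $\gamma$. By the triangle inequality, $u\le u(x_i)$ on any geodesic $[x_0,x_i]$, and $u\ge u(x_i)$ on any geodesic $[x_i,x_n]$.

Let $b_j$ be the first index with $u(x_{b_j})>j+3\kappa$, or $n$ if there is none. Let $a_j$ be the last index before $b_j$ with $u(x_{a_j})<j-3\kappa$, or $0$ if there is none. The geodesics $[x_0,x_{a_j}]$ and $[x_{b_j},x_n]$ have no edge in $C(e_j,3\kappa)$, so $[x_{a_j},x_{b_j}]$ has one. Therefore
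$$|C(e_j,r)|\le\Phi_{r+3\kappa}(b_j-a_j).$$
If $a_j<i<b_j$ then $|u(x_i)-j|\le3\kappa$. Hence $\sum_j(b_j-a_j-1)\le(6\kappa+1)n$.

Choose $m_0$ such that $\log(8\Phi_{r+3\kappa}(m))\le\varepsilon(m-1)/(6\kappa+1)$ for $m\ge m_0$. Then $M=\Phi_{r+3\kappa}(m_0)$ is suitable.
\end{proof}

\section{Subexponentially fine actions}\label{sec:proof}

\subsection{Strategy of the proof}

We attach to each oriented edge a finite set of functions on $V$, called atoms. The norm of a finitely supported function $f$, seen from a base point, is a weighted $\ell^2$ sum of its pairings with the atoms that point away from this base point. When the base point moves, some atoms no longer point away from it, and we rewrite them in terms of atoms that do.

Without uniform fineness there are two difficulties. First, our bound on the number of atoms at an edge is exponential in the size of a cone, which is too large. We therefore weight the atoms by measures which are carried from one edge to the next at a cost linear in the size of a cone. Lemma \ref{lem:sum} controls the total cost. Second, even a small move of the base point forces us to rewrite atoms far away, where the cones are arbitrarily large. We therefore let the weight of an atom decrease slowly with the base point, so that it is very small by the time it has to be rewritten.

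We fix the following constants, which depend only on $\delta$:
$$r_0=3\kappa+(2\kappa)^+,\qquad r_1=r_0^++2\kappa,\qquad R=r_1^++2\kappa .$$
We write $N_1(e)=|C(e,R)|$ and $N_2(e)=|C(e,2R)|$. Note that $N_1(e')\le N_2(e)$ when $\rho(e,e')\le R$.

\subsection{Atoms}

For vertices $w\ne y$, let $S_y(w)$ be the set of neighbours of $w$ which are closer to $y$. It is finite, by Proposition \ref{prop:CD}(2) with $a=b=y$. The \emph{walk towards $y$} moves from $w$ to a uniformly chosen vertex of $S_y(w)$, and stops at $y$. Let $P_y(w,z)$ be its transition probabilities, with $P_y(y,\cdot)=0$. Let $\varphi_{y,w}(a)$ be the probability that the walk started at $a$ visits $w$. Thus $\varphi_{y,y}=1$, and $\varphi_{y,w}(a)>0$ exactly when $w$ lies on a geodesic from $a$ to $y$.

\begin{definition}
For an oriented edge $e=(w,z)$, let $\A(e)$ be the set of functions $\varphi_{y,w}$, where $y$ ranges over the vertices with $z\in S_y(w)$. An \emph{atom} is a pair $(e,\varphi)$ with $\varphi\in\A(e)$. It is \emph{local} if $y$ can be chosen in $V(C(e,R))$.
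\end{definition}

The number of local atoms at $e$ is between $1$ and $2N_1(e)$.

\begin{lem}\label{lem:atoms}
\begin{enumerate}
\item We have $|\A(e)|\le(2\kappa+1)^{2N_1(e)}$.
\item If $\varphi=\varphi_{y,w}$ and $\varphi(p)>0$, then the function $\varphi^p=\varphi_{y,p}$ is determined by $w$, $\varphi$ and $p$.
\item Let $y\neq p$ and let $f$ be the first edge of a geodesic from $p$ to $y$. If $up$ is an edge with $\rho(up,f)>2\kappa$, then $P_y(u,p)=1$ and $\varphi_{y,u}=\varphi_{p,u}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega$ be the support of $\varphi=\varphi_{y,w}$.

(1) Let $e=(w,z)$ with $z\in S_y(w)$, and let $U=V(C(e,\kappa))$. Let $a\in\Omega$ and let $b$ be equal or adjacent to $a$. Some geodesic from $a$ to $y$ contains $e$. By Proposition \ref{prop:CD}(1) for the triangle $a,b,y$, a geodesic from $b$ to $y$ meets $U$. Hence
$$d(b,y)=\min_{v\in U}\big(d(b,v)+d(v,y)\big).$$
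By induction on the distance to $w$, the integers $d(v,y)-d(w,y)$, $v\in U$, determine $\Omega$ and the sets $S_y(a)$ for $a\in\Omega$. So they determine $\varphi$. These integers lie in $[-\kappa,\kappa]$, and $|U|\le2N_1(e)$.

(2) For $a\in\Omega\setminus\{w\}$ we have $S_y(a)\cap\Omega=S_w(a)$, so $|S_y(a)|\,\varphi(a)=\sum_{b\in S_w(a)}\varphi(b)$. Thus $w$ and $\varphi$ determine the transition probabilities inside $\Omega$. A trajectory ending at $p\in\Omega$ lies entirely in $\Omega$.

(3) Let $\Omega'$ be the support of $\varphi_{p,u}$. Let $a\in\Omega'$, and let $b\ne p$ be equal or adjacent to $a$. By Proposition \ref{prop:CD}(2), the first edge of a geodesic from $p$ to $b$ is in $C(up,\kappa)$, hence not in $C(f,\kappa)$. The same proposition gives $d(b,y)=d(b,p)+d(p,y)$, which also holds for $b=p$. So $S_y(a)=S_p(a)$ for all $a\in\Omega'$. In particular $S_y(u)=\{p\}$. It follows that, for both walks, the trajectories ending at $u$ lie in $\Omega'$, where the two walks agree.
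\end{proof}

Let $\sigma=(e_m,\dots,e_0)$ be a geodesic starting at $p$, written as a sequence of oriented edges. By (2), $\varphi\mapsto\varphi^p$ is a map from $\{\varphi\in\A(e_0):\varphi(p)>0\}$ to $\A(e_m)$. We call it the \emph{transport along $\sigma$}. It is the composition of the transports along the pairs $(e_{i+1},e_i)$.

\begin{definition}
The \emph{defect} $\df_x(e,\varphi)$ of an atom at a vertex $x$ is the least $r$ such that every vertex of the support of $\varphi$ is joined to $x$ by a geodesic with an edge in $C(e,r)$. It is $\infty$ if there is no such $r$. The atom is \emph{$x$-good} if $\df_x(e,\varphi)\le\kappa$.
\end{definition}

\begin{lem}\label{lem:defect}
Let $\gamma$ be a geodesic from $x$ to $y$ and let $(e,\varphi)$ be an atom, with $e=(w,z)$.
\begin{enumerate}
\item If $z\in S_y(w)$, $\varphi=\varphi_{y,w}$ and $e\notin\gamma^\kappa$, then $(e,\varphi)$ is $x$-good.
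\item If $\df_y(e,\varphi)\le r$ and $e\notin\gamma^{r+\kappa}$, then $\df_x(e,\varphi)\le r+\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
For (2), apply Proposition \ref{prop:CD}(1) to the triangles $a,y,x$, with $a$ in the support of $\varphi$. Point (1) follows from the case $r=0$.
\end{proof}

\subsection{Decomposition of atoms}

Let $\Gamma$ be a finite set of edges. Let $\psi_{y,p}(a)$ be the probability that the walk from $a$ towards $y$ starts at $p$ or enters $p$ by an edge outside $\Gamma$:
\begin{equation}\label{eq:psi}
\psi_{y,p}=\varphi_{y,p}-\sum_{up\in\Gamma}P_y(u,p)\,\varphi_{y,u}
=\mathbf 1_{\{p\}}+\sum_{up\notin\Gamma}P_y(u,p)\,\varphi_{y,u}.
\end{equation}
Fix $w\in V(\Gamma)$. Let $c_p$ be the probability that the walk from $p$ reaches $w$ using only edges of $\Gamma$. For a trajectory which visits $w$, consider the longest run of edges of $\Gamma$ ending at $w$, which may be empty. Summing over the starting point of this run gives
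\begin{equation}\label{eq:run}
\varphi_{y,w}=\sum_{p\in V(\Gamma)}c_p\,\psi_{y,p}.
\end{equation}

Below, a \emph{combination} is a linear combination with coefficients in $[-1,1]$. The first lemma deals with the vertices $p$ which lie deep inside $\Gamma$.

\begin{lem}\label{lem:deep}
Let $p,x,y$ be vertices. Suppose that for each $v\in\{x,y\}\setminus\{p\}$ there is a geodesic from $p$ to $v$ whose first edge $f$ satisfies $C(f,2\kappa)\subset\Gamma$. Then $\psi_{y,p}$ is a combination of at most $|\Gamma|+1$ terms. Each of them is a local $x$-good atom at an edge of $\Gamma$, except that one is the constant $1$ if $p=x$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:atoms}(3) and the second expression in \eqref{eq:psi}, we have $\psi_{y,p}=\psi_{p,p}$. If $p=x$, this function is $1-\sum_{up\in\Gamma}\varphi_{x,u}$, which has the required form.

Otherwise let $\gamma$ be the given geodesic from $p$ to $x$, with first edge $f$. Let $v$ be the terminal vertex of the last edge of $\gamma$ in $C(f,\kappa^+)$, and let $\gamma'$ be the part of $\gamma$ from $v$ to $x$. As before $\psi_{v,p}=\psi_{p,p}$. So \eqref{eq:psi} expresses $\psi_{y,p}$ in terms of the atom $(f,\varphi_{v,p})$ and the atoms $((u,p),\varphi_{v,u})$ with $up\in\Gamma$ and $P_v(u,p)>0$.

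Suppose that an edge at $p$ lies in $C(f',\kappa)$ for some $f'\in\gamma'$. Lemma \ref{lem:convex}, applied to the part of $\gamma$ from $f$ to $f'$, gives $\rho(f,f')\le\kappa^+$. This contradicts the choice of $v$. Hence all these atoms are $x$-good by Lemma \ref{lem:defect}(1).

They are also local. At an edge of $C(f,2\kappa)$ this holds because $R\ge\kappa^++2\kappa$. At the other edges $up$ it holds because $\varphi_{v,u}=\varphi_{p,u}$.
\end{proof}

\begin{proposition}\label{prop:dec}
Let $(e,\varphi)$ be an atom, with $e=(w,z)$, and let $\gamma$ be a geodesic from $w$ to a vertex $x$. Suppose that
\begin{itemize}
\item[(A)] $T=\gamma\cup\{e\}$, or
\item[(B)] $T=\{e\}$ and $\df_x(e,\varphi)\le3\kappa$.
\end{itemize}
Put $\Gamma=T^R$. Then $\varphi$ is a combination of at most $4|\Gamma|^2$ terms, each of which is the constant $1$ or an $x$-good atom at an edge of $\Gamma$. Each of these atoms is local or is the transport of $(e,\varphi)$ along a geodesic contained in $\Gamma$. The constant does not occur in case (B).
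\end{proposition}

\begin{proof}
Write $\varphi=\varphi_{y,w}$ with $z\in S_y(w)$.

\medskip
\noindent\emph{Claim.} Let $\sigma$ be a geodesic from a vertex $p$ to $y$ which contains $e$, and let $e'$ be its first edge. If $(e',\varphi_{y,p})$ is not $x$-good, then $e'\in T^{r_1}$.
\medskip

By Lemma \ref{lem:defect}(1), $e'$ is within $\kappa$ of a geodesic from $x$ to $y$. So $\rho(e',f)\le2\kappa$ for an edge $f$ which lies on $\gamma$ or on the part of $\sigma$ from $w$ to $y$. In the second case $e$ lies between $e'$ and $f$ on $\sigma$, and Lemma \ref{lem:convex} gives $\rho(e,e')\le(2\kappa)^+\le r_1$. Suppose therefore that $f\in\gamma$. In case (A) there is nothing more to prove.

In case (B), let $\gamma'$ be the terminal part of $\gamma$ beginning with $f$. By Lemma \ref{lem:convex}, every geodesic from $p$ to $x$ lies in $(\gamma')^{(2\kappa)^+}$. Since $\varphi(p)>0$, one of these geodesics has an edge in $C(e,3\kappa)$. So $\gamma'$ has an edge $f'$ in $C(e,r_0)$. The initial part of $\gamma$ ending with $f'$ contains $f$ and has both endpoints in $V(C(e,r_0))$. Hence $\rho(e,f)\le r_0^+$ and $\rho(e,e')\le r_1$. This proves the claim.

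\medskip
We now use \eqref{eq:run}. There are at most $2|\Gamma|$ vertices $p$ with $c_p>0$. Each of them satisfies $\varphi(p)>0$ and is the origin of a geodesic $\sigma_p\subset\Gamma$ ending with $e$.

Suppose that $p\notin V(T^{r_1})$. Then \eqref{eq:psi} writes $\psi_{y,p}$ as a combination of at most $|\Gamma|+1$ transports of $\varphi$, along $\sigma_p$ and along its extensions by an edge $up\in\Gamma$. These atoms are located at edges incident to $p$, so they are $x$-good by the claim.

Suppose that $p\in V(T^{r_1})$. Then $\sigma_p\subset T^{r_1^+}$ by Lemma \ref{lem:convex}. If $p\ne x$, some geodesic from $p$ to $x$ has a vertex other than $p$ in $V(T^{r_1})$: take $x$ in case (A), and use the bound on the defect in case (B). So its first edge also lies in $T^{r_1^+}$. As $R=r_1^++2\kappa$, Lemma \ref{lem:deep} applies to $\psi_{y,p}$.

Finally, in case (B) the defect is finite, so $\varphi(x)=0$ and $p\neq x$.
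\end{proof}

The same method decomposes the constant function. This will rule out fixed points.

\begin{proposition}\label{prop:cut}
Let $e$ be an edge of a geodesic $\gamma$ from $x$ to $x'$, and suppose that $x,x'\notin V(C(e,R))$. Then the constant $1$ is a combination of at most $4N_1(e)^2$ local atoms at edges of $C(e,R)$, each of which is $x$-good or $x'$-good.
\end{proposition}

\begin{proof}
Let $y$ be an endpoint of $e$ and apply \eqref{eq:run} to $1=\varphi_{y,y}$, with $\Gamma=C(e,R)$. Let $p$ be a vertex with $c_p>0$.

Suppose that $p\in V(C(e,r_1))$. By Proposition \ref{prop:CD}(1), a geodesic from $p$ to $x$ or to $x'$ has an edge in $C(e,\kappa)$. By Lemma \ref{lem:convex}, its first edge lies in $C(e,r_1^+)$, and so does any geodesic from $p$ to $y$. Thus Lemma \ref{lem:deep} applies, for $x$ or for $x'$, and produces no constant term.

Suppose that $p\notin V(C(e,r_1))$. Then \eqref{eq:psi} writes $\psi_{y,p}$ in terms of local atoms at edges $e'\in\Gamma$ incident to $p$. The vertex $y$ cuts $\gamma$ into two geodesics. If $e'$ were within $\kappa$ of both, Lemma \ref{lem:convex} would give $\rho(e,e')\le\kappa^+\le r_1$, which is false. We conclude by Lemma \ref{lem:defect}(1).
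\end{proof}

\subsection{Measures on the sets of atoms}

\begin{lem}\label{lem:nu}
There is an $\mathrm{Aut}(X)$-equivariant family of positive measures $\nu_e$ on $\A(e)$, of mass at most $1$, with the following properties.
\begin{enumerate}
\item Each local atom at $e$ has measure at least $1/(8N_1(e))$.
\item The transport along a geodesic $\sigma=(e_m,\dots,e_0)$ sends $\nu_{e_0}$ to a measure at most $c(\sigma)\,\nu_{e_m}$, where
$$c(\sigma)\le\prod_{i=1}^m8N_1(e_i)\qquad\text{and, for every $M\geq 1$,}\qquad
c(\sigma)\le4(2\kappa+1)^{2M}\prod_{i\,:\,N_1(e_i)>M}8N_1(e_i).$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu_e$ and $\mu_e^{\rm loc}$ be the uniform probability measures on $\A(e)$ and on the local atoms at $e$. When $(e',e)$ is a geodesic of length two, let $\tau_{e',e}$ denote the image of measures under its transport. Consider the equations
$$\nu_{e'}=\frac14\mu_{e'}+\frac14\mu^{\rm loc}_{e'}+\frac1{2N_1(e')}\sum_{e}\tau_{e',e}\,\nu_e ,$$
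where the sum is over those $e$ for which $(e',e)$ is a geodesic and $\rho(e,e')\le2\kappa$. It has at most $N_1(e')$ terms. So the right-hand side preserves the families of positive measures of mass at most $1$, and it is a contraction for the supremum of the total variation norms. The solution is unique, hence equivariant, and it satisfies (1).

For every geodesic $(e',e)$ we have $\tau_{e',e}\nu_e\le8N_1(e')\nu_{e'}$. If $\rho(e,e')\le2\kappa$, this follows from the equations. Otherwise $\tau_{e',e}\nu_e$ is concentrated on one local atom, by Lemma \ref{lem:atoms}(3), and it follows from (1). This gives the first bound in (2).

If $N_1(e_i)>M$ for all $i$, the second bound follows from the first. Otherwise let $j$ be the largest index with $N_1(e_j)\le M$. The image of $\nu_{e_0}$ on $\A(e_j)$ has mass at most $1$, so it is at most $4|\A(e_j)|\,\nu_{e_j}$. Apply Lemma \ref{lem:atoms}(1), and then the first bound to $(e_m,\dots,e_j)$.
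\end{proof}

Let $\mathbb C^{(V)}$ be the space of finitely supported functions on $V$, and write $\langle f,\varphi\rangle=\sum_af(a)\varphi(a)$. For $f\in\mathbb C^{(V)}$ put
$$Q_x(f,e)=\sum_{\varphi\,:\,(e,\varphi)\text{ is $x$-good}}\nu_e(\varphi)\,|\langle f,\varphi\rangle|^2 .$$
In the rest of this section, sums over edges run over both orientations. Let $\Lambda(\Gamma)$ be the largest of the numbers $8N_1(e')$, for $e'\in\Gamma$, and $c(\sigma)$, for geodesics $\sigma\subset\Gamma$.

\begin{corollary}\label{cor:est}
Let $e$ be an oriented edge, let $\gamma$ be a geodesic from its origin to $x$, and let $\Gamma=(\gamma\cup\{e\})^R$. Then
\begin{align}
\sum_{\varphi\in\A(e)}\nu_e(\varphi)|\langle f,\varphi\rangle|^2
&\le16|\Gamma|^4\Big(|\langle f,1\rangle|^2+2\Lambda(\Gamma)\sum_{e'\in\Gamma}Q_x(f,e')\Big),\label{eq:A}\\
\sum_{\df_x(e,\varphi)\le3\kappa}\nu_e(\varphi)|\langle f,\varphi\rangle|^2
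&\le(8N_2(e))^{R+4}\sum_{e'\in C(e,R)}Q_x(f,e').\label{eq:B}
\end{align}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:dec}(A), $|\langle f,\varphi\rangle|^2$ is at most $16|\Gamma|^4$ times the sum of $|\langle f,\varphi'\rangle|^2$ over the distinct terms $\varphi'$ of the decomposition. Integrate against $\nu_e$. For each oriented edge $e'$ of $\Gamma$, the local atoms at $e'$ contribute at most $8N_1(e')Q_x(f,e')$. The transport of $\varphi$ to $e'$ does not depend on the geodesic used, so the transported atoms contribute at most $\Lambda(\Gamma)Q_x(f,e')$. This proves \eqref{eq:A}.

For \eqref{eq:B}, argue in the same way with case (B). The cone $C(e,R)$ has at most $N_2(e)$ edges, and its geodesics have length at most $R$. So $\Lambda(C(e,R))\le(8N_2(e))^R$.
\end{proof}

\subsection{Comparison of the norms}

From now on $G$ has a subexponentially fine action on $X$, and $\Phi=\Phi_{4R}$. Choose a non-decreasing subadditive function $\beta:\mathbb N\to\mathbb R_+$ with
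$$\beta(0)=0,\qquad\beta(n)=o(n),\qquad\beta(n)\ge(R+10)\log(8\Phi(n))\quad\text{for }n\ge1 .$$
For $n\ge1$ one can take $\beta(n)=\inf_{\varepsilon>0}(\varepsilon n+c_\varepsilon)$, where $c_\varepsilon\ge0$ is minimal such that $\varepsilon n+c_\varepsilon\ge(R+10)\log(8\Phi(n))$ for all $n\ge1$.

For an atom $(e,\varphi)$ and $g\in G$, put
$$\ell_g(e,\varphi)=\min\{|g^{-1}h| : h\in G,\ (e,\varphi)\text{ is $hx_0$-good}\}\in\mathbb N\cup\{\infty\},$$
$$\omega_g(e,\varphi)=\begin{cases}\exp(-\beta(\ell_g(e,\varphi)))&\text{if }\df_{gx_0}(e,\varphi)\le2\kappa\text{ and }\ell_g(e,\varphi)<\infty,\\0&\text{otherwise.}\end{cases}$$
We define a Hilbertian seminorm on $\mathbb C^{(V)}$ by
$$\|f\|_g^2=|\langle f,1\rangle|^2+\sum_eN_2(e)^5\sum_{\varphi\in\A(e)}\omega_g(e,\varphi)\,\nu_e(\varphi)\,|\langle f,\varphi\rangle|^2 .$$
The sum is finite. Indeed, if $\varphi(a)\ne0$ and $\omega_g(e,\varphi)\ne0$, then $e$ is within $3\kappa$ of any given geodesic from $a$ to $gx_0$. Since $\omega_g=1$ on the $gx_0$-good atoms,
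\begin{equation}\label{eq:lower}
|\langle f,1\rangle|^2+\sum_eN_2(e)^5\,Q_{gx_0}(f,e)\le\|f\|_g^2 .
\end{equation}

\begin{proposition}\label{prop:compare}
There is a function $K(n)\le e^{o(n)}$ such that $\|f\|_g\le K(|g^{-1}g'|)\,\|f\|_{g'}$ for all $g,g'\in G$ and $f\in\mathbb C^{(V)}$.
\end{proposition}

\begin{proof}
Put $n=|g^{-1}g'|$, $x=gx_0$ and $x'=g'x_0$, and let $\gamma$ be a geodesic from $x$ to $x'$. Consider an atom with $\omega_g(e,\varphi)>0$. Since $\ell_{g'}\le\ell_g+n$,
\begin{equation}\label{eq:slow}
\omega_g(e,\varphi)\le\exp\big(\beta(n)-\beta(\ell_{g'}(e,\varphi))\big).
\end{equation}
We divide these atoms into three classes and bound the contribution of each class to $\|f\|_g^2$.

\medskip
\noindent\emph{The case where $\df_{x'}(e,\varphi)\le2\kappa$.} Here \eqref{eq:slow} reads $\omega_g\le e^{\beta(n)}\omega_{g'}$. The contribution is at most $e^{\beta(n)}\|f\|_{g'}^2$.

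\medskip
\noindent\emph{The case where $\df_{x'}(e,\varphi)>2\kappa$ and $e\notin\gamma^{3\kappa}$.} By Lemma \ref{lem:defect}(2) we have $\df_{x'}(e,\varphi)\le3\kappa$. Let $h$ realize the minimum $\ell=\ell_{g'}(e,\varphi)\ge1$. The defect is at most $\kappa$ at $hx_0$ and more than $2\kappa$ at $x'$. By Lemma \ref{lem:defect}(2) again, $e$ is within $2\kappa$ of a geodesic from $hx_0$ to $x'$. Hence $N_2(e)\le\Phi(\ell)$, and \eqref{eq:slow} gives
$$\omega_g(e,\varphi)\le e^{\beta(n)}(8N_2(e))^{-R-10}.$$
By \eqref{eq:B}, the contribution is at most
$$e^{\beta(n)}\sum_{e'}Q_{x'}(f,e')\sum_{e\in C(e',R)}\frac1{8N_2(e)} .$$
The inner sum has $2N_1(e')$ terms, each at most $1/(8N_1(e'))$. By \eqref{eq:lower}, the contribution is at most $e^{\beta(n)}\|f\|^2_{g'}$.

\medskip
\noindent\emph{The case where $e\in\gamma^{3\kappa}$.} By Lemma \ref{lem:convex}, a geodesic from the origin of $e$ to $x'$ lies in $\gamma^R$. So the set $\Gamma$ in \eqref{eq:A}, taken for the vertex $x'$, is contained in $\gamma^{2R}$. We also have $N_2(e)\le\Phi(n)$ and $\omega_g\le1$. By \eqref{eq:A} and \eqref{eq:lower}, the contribution is at most
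$$64\,\Phi(n)^5\,|\gamma^{2R}|^5\,\Lambda(\gamma^{2R})\,\|f\|_{g'}^2 .$$
The length of $\gamma$ is $O(n)$, so $|\gamma^{2R}|\le O(n)\Phi(n)\le e^{o(n)}$. Moreover $N_1\le\Phi(n)$ on $\gamma^{2R}$. It remains to bound $c(\sigma)$ for a geodesic $\sigma\subset\gamma^{2R}$.

Each edge $e'$ of $\sigma$ lies in $C(e'',2R)$ for some $e''\in\gamma$, and then $N_1(e')\le|C(e'',3R)|$. A cone $C(e'',2R)$ contains at most $2R$ edges of $\sigma$. Given $\varepsilon>0$, let $M$ be provided by Lemma \ref{lem:sum} for $r=3R$. The second bound of Lemma \ref{lem:nu}(2) gives
$$c(\sigma)\le4(2\kappa+1)^{2M}\exp(2R\varepsilon n).$$
Since $\varepsilon$ is arbitrary, $\Lambda(\gamma^{2R})\le e^{o(n)}$, uniformly in $g$, $g'$ and $\gamma$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorems \ref{th:rep} and \ref{th:main}]
Let $\Hi$ be the Hausdorff completion of $\mathbb C^{(V)}$ for the seminorm $\|\cdot\|_1$ attached to the identity of $G$. Let $\pi(g)f=f(g^{-1}\,\cdot)$. The construction is equivariant, so $\|\pi(g)f\|_g=\|f\|_1$. By Proposition \ref{prop:compare}, $\pi$ extends to $\Hi$ and $\|\pi(g)\|\le K(|g|)$. It is strongly continuous, because it is locally bounded and vertex stabilizers are open. The linear form $\chi(f)=\langle f,1\rangle$ is continuous, invariant and non-zero. So $G$ acts affinely on the hyperplane $\{\chi=1\}$, and the linear part is subexponential.

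Suppose that the orbits in $X$ are unbounded and that $\xi$ is a fixed point in this hyperplane. By \eqref{eq:lower} and Proposition \ref{prop:compare}, the forms $Q_x(\cdot,e)$, $x\in Gx_0$, extend continuously to $\Hi$. We have
$$\sum_eN_2(e)^5Q_{x_0}(\xi,e)\le\|\xi\|_1^2<\infty\qquad\text{and}\qquad Q_{gx_0}(\xi,ge)=Q_{x_0}(\xi,e).$$
So there is $D\ge R$ such that $N_2(e')^5Q_x(\xi,e')<1/128$ whenever $x\in Gx_0$ and $e'$ is at distance more than $D$ from $x$.

Choose $x,x'\in Gx_0$ and an edge $e$ of a geodesic between them which is at distance more than $D+R$ from both. By Proposition \ref{prop:cut} and Lemma \ref{lem:nu}(1), every $f\in\mathbb C^{(V)}$ satisfies
$$|\chi(f)|^2\le128\max_{e'\in C(e,R)}N_2(e')^5\max\{Q_x(f,e'),Q_{x'}(f,e')\}.$$
By continuity this holds for $\xi$, and gives $1<1$. This contradiction proves Theorem \ref{th:rep}. Together with Proposition \ref{prop:fixed}, it proves Theorem \ref{th:main}.
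\end{proof}

If $X$ is uniformly fine, then $\Phi$, $\beta$ and $\Lambda$ are bounded, and $K$ has polynomial growth.

\begin{proof}[Proof of Corollary \ref{cor:degree}]
Let $x_0$ be a vertex of the given orbit and let $|g|\le n$. Then $x_0$ and $gx_0$ are joined by a path of length $O(n)$ which stays at bounded distance from the orbit. By \cite[III.H.1.6]{BH}, a geodesic between them stays within $O(\log n)$ of this path. So a circuit of length at most $L$ through one of its edges meets only vertices of degree at most $\exp(n^{o(1)})$. Hence $F_L(n)\le\exp(n^{o(1)})$, and Theorem \ref{th:main} applies.
\end{proof}

\section{Non-elementary actions of groups with strong Property $(T)$}\label{sec:examples}

Theorems \ref{th:example} and \ref{th:psi} come from one construction. Its parameter is a non-decreasing sequence of primes $(q_k)_{k\ge1}$ with
$$59\le q_k\le2^{16^k}.$$

\subsection{The finite subgroups}

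Let $q$ be an odd prime and let $W$ be the additive group of polynomials of degree at most $2$ in $\mathbb F_q[u]$. The group $A=\mathbb F_q$ acts on $W$ by translating the variable. Put $H=W\rtimes A$ and $B=\mathbb F_qu^2$. Any three distinct polynomials $(u+a)^2$ are linearly independent, so $A$ and $B$ generate $H$. We call the elements $ju\in W$, $j\in\mathbb F_q^*$, \emph{linear}. For a finite subgroup $J$ and a given representation, $p_J$ denotes the averaging projection.

\begin{lem}\label{lem:H}
Consider the graph with vertex set $H/A\sqcup H/B$ and edges $\{hA,hB\}$, $h\in H$.
\begin{enumerate}
\item This graph has girth at least $8$.
\item If $\lambda$ is linear, then $B$ and $\lambda A$ are at distance more than $3$, and $B\cap\lambda A\lambda^{-1}=1$. The double cosets $BA$ and $B\lambda A$, for $\lambda$ linear, are all distinct.
\item In a representation of $H$ on a Hilbert space by operators of norm at most $M$, the operators $p_Ap_B-p_H$ and $p_Bp_A-p_H$ have norm at most $M^2\sqrt{2/q}$.
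\end{enumerate}
\end{lem}

\begin{proof}
The graph is the incidence graph of the points of $W$ and the affine lines with directions $(u+a)^2$. By linear independence these lines form no triangle, which gives (1).

The equation $ju=bu^2+b'(u+a)^2$ has no solution with $j\ne0$. So the point $ju$ lies on no line meeting the line $\mathbb F_qu^2$, which is the statement on distances. The rest of (2) follows from $W\cap A=1$ and $B\lambda A=(\mathbb F_qu^2+\lambda)A$.

For (3), averaging the scalar product reduces us to a unitary representation, at the cost of a factor $M^2$. On the $W$-invariant vectors we have $p_Ap_B=p_H$. On their orthogonal complement $p_H=0$ and
$$p_Ap_Bp_A=p_A\Big(\frac1q\sum_{a\in A}p_{aBa^{-1}}\Big)p_A .$$
A non-trivial character of $W$ is trivial on at most two of the groups $aBa^{-1}$. So this operator has norm at most $2/q$, and $\|p_Ap_B\|=\|p_Bp_A\|\le\sqrt{2/q}$ there.
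\end{proof}

We write $H_k,A_k,B_k$ for these groups when $q=q_k$, and we fix isomorphisms $\iota_k:A_k\to B_k$.

\subsection{The presentation}

We first embed the groups $H_k$ in a finitely generated group, by the method of Higman, Neumann and Neumann. Let $D$ be the free product of the $H_k$ and let $F$ be free on $s_1,s_2,s_3$. For $h\in H_k\setminus\{1\}$ choose pairwise distinct positive words $v_h$ of length $4\cdot16^k$ in $s_1,s_2$. This is possible since $|H_k|=q_k^4$. Put $w_h=v_hs_3v_h^{-1}$.

The elements $vs_3v^{-1}$, $v\in\langle s_1,s_2\rangle$, form a free family. Hence so do the $w_h$ and, by projection to $F$, the $w_hh$. For $m\in\{1,2,\dots,\infty\}$ we may therefore form the HNN extension
$$P^{(m)}=\langle D*F,\ s_4\mid s_4^{-1}w_hs_4=w_hh\ \text{ for }h\in H_k\setminus\{1\},\ k<m\rangle .$$
Put $P=P^{(\infty)}$ and $S=\{s_1,s_2,s_3,s_4\}$. The groups with $m<\infty$ will serve to estimate $F_L$.

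\begin{lem}\label{lem:P}
\begin{enumerate}
\item The set $S$ generates $P$, and the elements of $H_k$ have length at most $17\cdot16^k$.
\item In $P^{(m)}$, the double cosets $D$ and $DsD$, $s\in S$, are distinct, and $D\cap sDs^{-1}=1$.
\item Let a word in $S^{\pm1}\cup D$ have fewer than $16^m$ letters from $S^{\pm1}$. If it is trivial in $P$, it is trivial in $P^{(m)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Point (1) follows from $h=w_h^{-1}s_4^{-1}w_hs_4$. The double cosets in (2) are separated by the homomorphism onto $\mathbb Z^S$ which kills $D$. The intersections are trivial by the normal form in $D*F$ and by Britton's lemma, since both associated subgroups meet $D$ trivially.

For (3), Britton's lemma lets us remove the letters $s_4^{\pm1}$ by successive reductions of subwords $s_4^{\mp1}Us_4^{\pm1}$, with $U$ in an associated subgroup. Each such $U$ represents the same element as a subword of the original word. So its image under the retraction $P\to F$, which kills $D$ and $s_4$, has length less than $16^m$. This image is a product of elements $vs_3^{\pm1}v^{-1}$ with $|v|<16^m$. By freeness it involves only elements $w_h$ with $h\in H_k$, $k<m$. Hence each reduction is valid in $P^{(m)}$.
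\end{proof}

Let $G^{(m)}$ be obtained from $P^{(m)}$ by adding generators $t_1,t_2,\dots$ and, for every $k\ge1$, the following relations \emph{of level $k$}:
\begin{gather}
t_k^{-1}at_k=\iota_k(a)\quad(a\in A_k),\qquad t_k^3=1,\notag\\
\lambda_1t_k\,\lambda_2t_k\cdots\lambda_8t_k\,\lambda_9\,\theta=1\qquad\text{for }\theta\in\{t_{k-1},t_{k+1}\}\cup\{st_k:s\in S\}.\label{eq:long}
\end{gather}
For $k=1$ we omit $\theta=t_0$. The $\lambda_i$ are linear elements of $H_k$ depending on $\theta$, chosen so that no element is used twice in level $k$. At most $54$ are needed. Our group is $G=G^{(\infty)}$.

In $G$, the subgroup $\langle H_k,t_k\rangle$ contains $S$ and $t_{k\pm1}$ by \eqref{eq:long}. So it contains $P$ and $\langle H_{k\pm1},t_{k\pm1}\rangle$. It follows that
$$G=\langle H_k,t_k\rangle\quad\text{for every }k.$$
In particular $S\cup\{t_1\}$ generates $G$, and we use the corresponding word length. By \eqref{eq:long} we have $|t_{k+1}|\le8|t_k|+153\cdot16^k$, whence $|t_k|\le20\cdot16^k$.

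\subsection{Kazhdan projections}

\begin{proposition}\label{prop:proj}
For each $k$ there are finitely supported probability measures $(\mu_n)_{n\geq 1}$ on $G$ with the following property. Let $\pi$ be a representation on a Hilbert space with $\|\pi(g)\|\le M$ for $|g|\le60\cdot16^k$, and suppose that $(3M)^{10}\le q_k$. Then $\pi(\mu_n)$ converges in norm to a projection onto the invariant vectors, at a rate depending only on $M$.
\end{proposition}

\begin{proof}
Let $t=t_k$. For $i\in\mathbb Z/3$ let $p_i$ be the averaging projection of $t^{-i}A_kt^i$. Any two of these subgroups are conjugate, as a pair, to $\{A_k,B_k\}$. They generate a finite group whose elements have length at most $60\cdot16^k$. Let $p_{ij}$ be its averaging projection. All these projections have norm at most $M$, and Lemma \ref{lem:H}(3) gives
$$\|p_ip_j-p_{ij}\|\le\eta:=\frac1{96M^3}.$$

Put $E(v)=\max_i\|v-p_iv\|$. From the identity
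$$v-p_{ij}v=(v-p_iv)+p_i(v-p_jv)+(p_ip_j-p_{ij})(v-p_{ij}v)$$
we get $\|v-p_{ij}v\|\le4ME(v)$. The commutator $[p_i,p_j]$ has norm at most $2\eta$ and kills $p_{ij}v$. Hence
$$\|[p_i,p_j]v\|\le8\eta ME(v)\qquad\text{and}\qquad E(p_jv)\le2ME(v).$$
Let $\Theta=p_0p_1p_2$. Then $(1-p_0)\Theta=0$, and
$$(1-p_1)\Theta=[p_0,p_1]p_1p_2,\qquad(1-p_2)\Theta=p_0[p_1,p_2]p_2+[p_0,p_2]p_1p_2 .$$
So $E(\Theta v)\le48\eta M^3E(v)=E(v)/2$. Since $\|\Theta v-v\|\le3M^2E(v)$, we obtain $\|\Theta^{n+1}-\Theta^n\|\le6M^32^{-n}$.

The limit of $\Theta^n$ is a projection onto the vectors fixed by the three subgroups. This subspace is preserved by $t$, and $G=\langle H_k,t\rangle$. Therefore $p_{\langle t\rangle}\Theta^n$ converges to a projection onto the $G$-invariant vectors. This operator is $\pi(\mu_n)$ for a measure $\mu_n$ independent of $\pi$.
\end{proof}

\subsection{A negatively curved complex}

Consider the graph of groups with one vertex, of group $P^{(m)}$, and one loop $t_k$ with edge group $A_k$ for each $k$. Attach a $9$-gon along each relator \eqref{eq:long}. Along each loop $t_k$, attach the quotient of a triangle by its rotation of order $3$. This gives a complex of groups with fundamental group $G^{(m)}$.

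We take regular hyperbolic triangles and $9$-gons with a common side length, small enough that their angles are at least $\pi/4$ and $3\pi/4$ respectively. This is possible because the Euclidean angles are $\pi/3$ and $7\pi/9$.

\begin{proposition}\label{prop:CAT}
This complex of groups is developable, and its universal cover $Y^{(m)}$ is $\mathrm{CAT}(-1)$. Every edge loop of length $n$ in $Y^{(m)}$ bounds a van Kampen diagram with at most $4n$ faces.
\end{proposition}

\begin{proof}
The link $\Lk$ of the vertex in its local development is a bipartite graph. Its vertices are the cosets $pA_k$ and $pB_k$, with $p\in P^{(m)}$, which we say have level $k$. Each cyclic subword $t_jgt_l$ of a relator \eqref{eq:long}, with $g\in P^{(m)}$, is a \emph{corner} with label $g$, and gives the \emph{long} edges $\{pB_j,pgA_l\}$. The relator $t_k^3$ has one corner, with label $1$, and gives the \emph{short} edges $\{pB_k,pA_k\}$. Give weight $\pi/4$ to short edges and $3\pi/4$ to long edges. We show that every cycle has weight at least $2\pi$.

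First, there are no multiple edges. For this we need $B_j\cap gA_lg^{-1}=1$ for each corner, and we need distinct corners with the same pair $(j,l)$ to have distinct double cosets $B_jgA_l$. If $j=l$, the labels are $1$, distinct linear elements of $H_j$, and one element $\lambda s$ for each $s\in S$. Lemmas \ref{lem:H}(2) and \ref{lem:P}(2) apply. If $j\ne l$, there are two labels, a linear element of $H_j$ and a linear element of $H_l$. Both conditions are then checked by projecting $D$ to $H_j\times H_l$.

The short edges form disjoint copies of the graphs of Lemma \ref{lem:H}, of girth at least $8$. A long edge with both ends in one copy has a linear label, so its ends are not joined by three short edges. Hence a $4$-cycle has at least two long edges and a $6$-cycle has at least one. Every cycle therefore has weight at least $2\pi$.

By the link condition \cite[II.5.6]{BH}, the complex of groups has curvature at most $-1$. It has finitely many shapes of cells, so it is developable with $\mathrm{CAT}(-1)$ universal cover \cite[III.$\mathcal C$.4.17]{BH}.

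In a diagram of minimal area, use the weights as angles. Interior vertices have non-positive curvature, each face has curvature $-\pi/4$, and the boundary contributes at most $\pi n$. The combinatorial Gauss--Bonnet formula gives the bound $4n$.
\end{proof}

Let $Y=Y^{(\infty)}$, let $X$ be its $1$-skeleton, and let $x_0$ be the vertex with stabilizer $P$. The edges in the orbit of $(x_0,t_kx_0)$ are said to have \emph{level} $k$. A complex made of our two polygons is quasi-isometric to its $1$-skeleton, with universal constants. So $X$ is hyperbolic.

Two vertices of $\Lk$ whose levels differ by at least $2$ are at distance more than $\pi$. Hence the paths spelled by the powers of $t_1t_3$ and of $t_5t_7$ are geodesic lines in $Y$, and any two of their four half-lines from $x_0$ form a geodesic. So the action of $G$ on $X$ is non-elementary.

\subsection{The growth of fineness}

\begin{lem}\label{lem:circuits}
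The levels of the edges of a circuit of length at most $L$ in $Y^{(m)}$ differ by at most $4L$. An edge of level $k$ lies on at most $q_{k+4L}^{C_L}$ such circuits, where $C_L$ depends only on $L$. In particular $X$ is fine.
\end{lem}

\begin{proof}
A diagram bounded by a circuit is a disc. So any two edges of the circuit are connected by a chain of at most $4L$ faces, in which consecutive faces share an edge. The levels on one face differ by at most $1$. An edge of level $j$ lies on at most $60q_j$ faces, because its stabilizer has order $q_j$ and $t_j$ occurs at most $60$ times in the relators which define faces. Thus the circuits through an edge of level $k$ use at most $(600q_{k+4L})^{4L}$ edges in all.
\end{proof}

\begin{proposition}\label{prop:level}
There is a constant $C$ with the following property. If $9|g|<16^m$, then all edges of all geodesics of $X$ from $x_0$ to $gx_0$ have level at most $m+C$.
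\end{proposition}

\begin{proof}
Let $\gamma$ be such a geodesic and let $n=|g|$. Choose a word of length $n$ in $S\cup\{t_1\}$ representing $g$, and let $g'$ be the element of $G^{(m)}$ that it represents. We also write $x_0$ for the base vertex of $Y^{(m)}$.

\medskip
\noindent\emph{Step 1: $\gamma$ lifts to a path from $x_0$ to $g'x_0$ in $Y^{(m)}$.}
The word spells a path in $X$ which, together with $\gamma$, bounds a diagram with at most $8n$ faces. So this path can be turned into $\gamma$ by removing backtracks and by pushing an edge across a face at most $8n$ times. We perform these moves on words in $S^{\pm1}$, $D$ and the $t_j^{\pm1}$.

To push an edge across a face, we replace a letter $t_j^{\pm1}$ by $(aU^{-1}\iota_j(a)^{-1})^{\pm1}$, where $a\in A_j$ and $t_jU$ is a cyclic permutation of the relator of the face. This is valid in $G^{(m)}$ and adds at most one letter from $S^{\pm1}$. To remove a backtrack, we use an equality in $P$ between a subword and an element of $A_j$ or $B_j$. Our words never have more than $9n$ letters from $S^{\pm1}$, so this equality holds in $P^{(m)}$ by Lemma \ref{lem:P}(3).

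The final word spells $\gamma$ in $Y$ and still represents $g'$. In $Y^{(m)}$ it spells a path $\gamma'$ from $x_0$ to $g'x_0$, with the same levels as $\gamma$. This path is a geodesic of the $1$-skeleton, because it projects to $\gamma$.

\medskip
\noindent\emph{Step 2: a convex subcomplex.}
Let $P_0\subset P^{(m)}$ be generated by $S$ and the $H_j$ with $j<m$. Then $P^{(m)}$ is the free product of $P_0$ and the $H_j$ with $j\ge m$. Consider the complex of groups with vertex group $P_0$, with loops $t_j$ of group $A_j$ for $j<m$, with a loop $t_m$ of trivial group, and with the faces given by $t_m^3$ and by the relators of level less than $m$. Its link is a subgraph $\Lk_0$ of $\Lk$, whose vertices are the $pA_j$ and $pB_j$ with $p\in P_0$ and $j\le m$. So it has a $\mathrm{CAT}(-1)$ universal cover $Z$, which maps to $Y^{(m)}$.

We claim that a simple path of length less than $\pi$ in $\Lk$, between two vertices of $\Lk_0$, lies in $\Lk_0$. Such a path consists of at most three short edges or of one long edge. A connected component of short edges which meets $\Lk_0$ is contained in it, or meets it in a single edge $\{pB_m,pA_m\}$. Since the girth is at least $8$, this settles the first case.

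In the second case, consider the relator which contains the corner of the long edge. Its level is at most $m$, since otherwise one end of the edge has level greater than $m$. Its level is not $m$ either. Indeed, the retraction $P^{(m)}\to H_m$ would send the label to a linear element, whereas the label lies in $B_jP_0A_l$, whose image is contained in $B_mA_m$. So the level is less than $m$. Then the label lies in $P_0$ and one end of the edge has level less than $m$, which forces the edge to lie in $\Lk_0$.

The claim shows that $Z\to Y^{(m)}$ is a local isometry, hence an isometric embedding \cite[II.4.14]{BH}. Its image contains $x_0$ and $g'x_0$, and its edges have level at most $m$.

\medskip
\noindent\emph{Step 3: conclusion.}
Let $\sigma$ be a geodesic from $x_0$ to $g'x_0$ in the $1$-skeleton of $Z$. It is a quasi-geodesic of $Y^{(m)}$ with universal constants. So its Hausdorff distance to $\gamma'$ in the $1$-skeleton is at most a universal integer $M$.

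Let $e$ be an edge of $\gamma'$ which is not on $\sigma$. From each end of $e$, follow $\gamma'$ away from $e$ for $M$ steps, or up to its endpoint, and then take a shortest path to $\sigma$. The two resulting paths are disjoint, since $\gamma'$ is a geodesic. Together with $e$ and an arc of $\sigma$, they contain a circuit of bounded length through $e$ and an edge of $\sigma$. Lemma \ref{lem:circuits} bounds the level of $e$.
\end{proof}

Combining the last two results, for each $L$ there is an integer $C'_L$ such that
\begin{equation}\label{eq:F}
F_L(n)\le q_{k+C'_L}^{C'_L}\qquad\text{whenever }n\le16^k .
\end{equation}

\subsection{A locally finite graph}

Let $X'$ be the graph with vertex set $G\times\mathbb N$ and the following edges:
\begin{itemize}
\item $(g,i)$ is joined to $(g,i+1)$;
\item $(g,i)$ is joined to $(gp,i)$ when $p\in P\setminus\{1\}$ has length at most $2^i$ with respect to $S$;
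\item $(g,4k+5)$ is joined to $(gt_k,4k+5)$, for $k\ge1$.
\end{itemize}
It is connected, and $G$ acts freely on its vertices. The vertex $(g,i)$ is at distance $i$ from the orbit $G\times\{0\}$ and has degree at most $\exp(O(2^i))$.

\begin{proposition}\label{prop:locfin}
The graph $X'$ is hyperbolic, and the action of $G$ on it is non-elementary.
\end{proposition}

\begin{proof}
The edges of the first two kinds make each set $gP\times\mathbb N$ a combinatorial horoball. In a horoball, a loop of length $n$ can be filled by $O(n)$ loops of length at most $5$ \cite[Proposition 3.7]{GM}. Collapsing the horoballs gives an equivariant $1$-Lipschitz map $X'\to X$.

The elements of $H_k$ and of $H_kS$ have length at most $2^{4k+5}$ in $P$. This has two consequences. The boundary of each face of $Y$ lifts to a loop in $X'$ of uniformly bounded length. And two distinct lifts of an edge of $X$ are opposite sides of a square in $X'$, because $at_k=t_k\iota_k(a)$.

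Take a loop of length $n$ in $X'$, and a diagram with at most $4n$ faces for its image in $Y$. Lift the boundary of each face. Each edge of the diagram now has two lifts, one from each side, coming from a face or from the given loop. Thicken the edge to the square between these lifts, which may be degenerate. Each vertex of the diagram then opens up into a loop in a horoball. These loops have total length $O(n)$, so they can be filled by $O(n)$ loops of length at most $5$.

Thus every loop of length $n$ in $X'$ is filled by $O(n)$ loops of bounded length, and $X'$ is hyperbolic by \cite[III.H.2.9]{BH}. Since $X'\to X$ is Lipschitz and equivariant, $t_1t_3$ and $t_5t_7$ are loxodromic on $X'$ and have no common fixed point at infinity.
\end{proof}

\subsection{Proof of Theorems \ref{th:example} and \ref{th:psi}}

\begin{proof}[Proof of Theorem \ref{th:example}]
Take for $q_k$ a prime between $2^{16^k-1}$ and $2^{16^k}$. By \eqref{eq:F}, the action on $X$ satisfies (1). By Proposition \ref{prop:locfin}, the action on $X'$ satisfies (2).

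Every length function on $G$ is bounded by an affine function of the word length. So it suffices to treat the functions $l=|\cdot|/1000+C$, with $C\ge0$. Put $M=\exp(0.06\cdot16^k+C)$. As $0.6<\log2$, we have $(3M)^{10}\le q_k$ for $k$ large. Fix such a $k$. By Proposition \ref{prop:proj}, the measures $\mu_n$ converge in $\mathcal C_l(G)$ to a real idempotent $p$, and $\pi(p)$ is a projection onto the invariant vectors for all $\pi\in\mathcal E_l$.

We have $\mu p=p$ for every finitely supported probability measure $\mu$. Hence $p^*p=p$, and $p$ is self-adjoint. So $G$ has strong Property $(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:psi}]
Put $M_k=16^{2k}\psi(60\cdot16^k)$, so that $\log M_k=o(16^k)$. For large $k$ take a prime $q_k$ between $(3M_k)^{10}$ and $2(3M_k)^{10}$, and for the other $k$ take $q_k=59$. By \eqref{eq:F}, the non-elementary action of $G$ on $X$ is subexponentially fine.

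Consider an affine action on a Hilbert space $\Hi$ whose linear part has norm $O(\psi(|g|))$. It is the restriction to $\Hi\times\{1\}$ of a linear representation $\tilde\pi$ on $\Hi\oplus\mathbb C$ (we complexify if $\Hi$ is real). The cocycle relation gives $\|\tilde\pi(g)\|=O((1+|g|)\psi(|g|))$. For large $k$, this is at most $M_k$ when $|g|\le60\cdot16^k$. By Proposition \ref{prop:proj}, the vectors $\tilde\pi(\mu_n)(0,1)$ converge to an invariant vector of $\Hi\times\{1\}$, which is a fixed point.
\end{proof}

\end{document}
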